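\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RE}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Blowup in Three Dimensions without Symmetry]{Blowup of the Hydrostatic Euler Equations in Three Dimensions without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{formation of singularity, inviscid primitive equations, pressure Hessian, lifespan}
\subjclass[2020]{Primary 35Q31; Secondary 35B44, 35Q86, 76B99}

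\begin{abstract}
We extend Wong's blowup theorem for the hydrostatic Euler equations to three-dimensional flows with no symmetry. For an initial horizontal velocity that is constant on one vertical line, we determine in every dimension exactly which velocity gradients on that line force all smooth solutions of at most linear growth to break down. Under a concavity condition we also obtain a lifespan bound with the best constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $d\ge1$. This paper concerns the hydrostatic Euler equations in the layer $\RE^d\times[0,1]$:
\begin{align}
u_t+u\cdot\nabla u+vu_y&=-\nabla p,\label{e:mom}\\
\nabla\cdot u+v_y&=0,\label{e:div}
\end{align}
together with the initial condition
\begin{align}\label{e:init}
u(0,x,y)=u_0(x,y)
\end{align}
and the wall condition
\begin{align}\label{e:wall}
v(t,x,0)=v(t,x,1)=0.
\end{align}
Here $u(t,x,y)\in\RE^d$ and $v(t,x,y)\in\RE$ are the horizontal and vertical velocities, $p=p(t,x)$ is the pressure, and $\nabla=\nabla_x$. Planar flow corresponds to $d=1$ and three-dimensional flow to $d=2$. By a \emph{smooth solution on $[0,T)$} we mean a $C^\infty$ solution for which $|u|/(1+|x|)$ is bounded on each compact time interval. Periodic solutions are included, and no growth condition is placed on $p$.

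The system models an ideal fluid in a thin layer, and is also known as the inviscid primitive equations. It is locally well posed for analytic data \cite{KTVZ} and, when $d=1$, under the local Rayleigh condition \cite{Bre,MW}.

Finite time blowup for $d=1$ was discovered by Cao, Ibrahim, Nakanishi and Titi \cite{CINT} for symmetric flows, and by Wong \cite{Won} without symmetry. Wong assumes that, for some $\hat x$,
\begin{align}\label{e:wong}
u_0(\hat x,\cdot)\text{ is constant},\qquad u_{0xy}(\hat x,0)=0,\qquad u_{0xyy}(\hat x,\cdot)<0\text{ on }(0,1),
\end{align}
and shows that one of $u$, $p_x$, $u_x$ becomes infinite. The line $x=\hat x$ remains vertical, and on it $u_x$ solves the inviscid Proudman--Johnson equation, whose blowup is well understood \cite{CISY,SS,Sar}. Later work added rotation \cite{ILT} and temperature \cite{ILQT}, and gave a precise description of the singularity \cite{CIL,CIQ}. These papers reach three dimensions through flows that are independent of one horizontal variable. By a different method, Ca\~nulef-Aguilar \cite{Can} proved that certain convex flows become singular or lose their convexity, and obtained blowup for the semi-Lagrangian equations, also in higher dimensions. This does not by itself exclude a smooth continuation of the Eulerian velocity.

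For a general three-dimensional flow the equation on the line is not closed. It contains the Hessian of $p$, and incompressibility on the line determines only the trace of this matrix. The trace-free part depends on the whole flow. We show that there are nevertheless data on a single line that force blowup whatever this part is, and theorem \ref{t:main} identifies all of them. Theorem \ref{t:time} bounds the lifespan. For example, every smooth solution with
\begin{align}\label{e:example}
u_0=(2y-1)(\sin x_1,-\sin x_2)+U(x,y),\qquad U=O(|x|^2)\text{ as }x\to0,
\end{align}
has $T\le\pi^2/8$. No smallness, symmetry or analyticity is required of $U$, and the number $\pi^2/8$ cannot be lowered. For $d\ge3$ we show that no criterion of this kind exists.

The starting point is Wong's observation that the line moves rigidly. We combine it with a matrix form of the reduction of order used for the Proudman--Johnson equation, see \cite{CISY,SS}. The new ingredient is to compare the deformations at the two ends of the line. The eigenvalues of their quotient move apart at a rate that is bounded below independently of the pressure, and conservation of volume makes this rate blow up. The argument is given in section \ref{s:main}, using lemmas proved in sections \ref{s:char} and \ref{s:tech}. In section \ref{s:opt} we treat the trace-free part of the Hessian as a control and prove that the criterion is necessary.

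\section{Main Theorems and the Blowup Argument}\label{s:main}

Fix $\hat x,\hat u\in\RE^d$ and a smooth $M:[0,1]\to\RE^{d\times d}$. We consider initial data with
\begin{align}\label{e:data}
u_0(\hat x,y)=\hat u,\qquad \nabla u_0(\hat x,y)=M(y),\qquad\text{for all }y\in[0,1],
\end{align}
where $(\nabla u)_{ik}=\partial_{x_k}u_i$. We always assume $\int_0^1\tr M\,dy=0$, as required by \eqref{e:div} and \eqref{e:wall}. Put
\[
E:=M(1)-M(0),\qquad G(y):=M(y)-M(0),\qquad m_e(y):=e\cdot M(y)e
\]
for $e\in\RE^d$. Inequalities between symmetric matrices refer to their quadratic forms. The letters $c$ and $K$ denote positive constants.

\begin{defn}\label{d:wall}
We call $M$ \emph{wall dominated} if either $d=1$ and $M'\ne0$ at every point where $M$ attains its minimum over $[0,1]$, or $d=2$ and
\begin{itemize}
\item[(W1)] $M(0)$ and $M(1)$ are symmetric, and $\det E<0$;
\item[(W2)] $m_e(y)\ge\min\{m_e(0),m_e(1)\}$ for all $e$ and $y$;
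\item[(W3)] $m_e'(y)\ne0$ whenever equality holds in (W2), $e\cdot Ee\neq0$, and $M(y)$ is symmetric.
\end{itemize}
If $d\ge3$, no $M$ is wall dominated.
\end{defn}

In words, the vertical vorticity vanishes at the two ends of the line, each horizontal direction is compressed most strongly at a wall, and each wall prevails for some direction. Condition (W3) is a nondegeneracy condition.

\begin{thm}[Blowup Criterion]\label{t:main}
Let $d\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] Every smooth solution of \eqref{e:mom}--\eqref{e:wall} on $[0,T)$ that satisfies \eqref{e:data} has $T<\infty$.
\item[(b)] $M$ is wall dominated.
\end{itemize}
\end{thm}

\begin{thm}[Lifespan]\label{t:time}
Assume either that $d=1$ and $E\ne0$, or that $d=2$ and \textup{(W1)} holds. Suppose that for some $\lambda\in(0,1]$ and all $e,y$,
\begin{align}\label{e:chord}
m_e(y)\ge\lambda\big[(1-y)m_e(0)+ym_e(1)\big]+(1-\lambda)\min\{m_e(0),m_e(1)\}.
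\end{align}
\textup{(}If every $m_e$ is concave, one may take $\lambda=1$.\textup{)} Then every smooth solution on $[0,T)$ that satisfies \eqref{e:data} has
\begin{align}\label{e:Tstar}
T\le T_*:=\frac{\pi^2}{(d+2)\,\lambda^2\,|\det E|^{1/d}}.
\end{align}
Moreover, if $g(t)$ is the horizontal position of the particle starting from $(\hat x,0)$, then for $0\le t<T$
\begin{align}\label{e:rate}
\big|\det\big(\nabla u(t,g(t),1)-\nabla u(t,g(t),0)\big)\big|^{1/d}\ge\frac1{T_*-t}.
\end{align}
For both values of $d$ there is a solution with $\lambda=1$ and $T=T_*$.
\end{thm}

\begin{rem}
Wong's hypotheses \eqref{e:wong} make $M$ concave, with its only minimum at $y=1$ and $M'(1)<0$. So both theorems apply to his data. The case $d=1$ of theorem \ref{t:main} is essentially known, by combining \cite{Won} with \cite{CISY,SS,Sar}, and is included for completeness. The contribution of that theorem is the case $d\ge2$.

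The constancy of $u_0(\hat x,\cdot)$ is retained from \cite{Won}. A solution may break down before $T_*$, and away from the line. The global solutions that we construct when (b) fails grow linearly in $x$, and we do not claim that (b) is necessary within the periodic class.
\end{rem}

\begin{rem}
Let $d=2$ and $u_0=b(y)\nabla\phi(x)$, where $b'>0$ and $\int_0^1b\,dy=0$. At any nondegenerate saddle point of $\phi$, conditions (W1) and \eqref{e:chord} hold with $\lambda=\min b'/(b(1)-b(0))$. Every Morse function on the torus has a saddle point. Hence, for every periodic Morse function $\phi$, there is no global smooth solution with this datum.
\end{rem}

\begin{proof}[Proof of theorems \ref{t:main} and \ref{t:time}]
Here we prove (b)$\Rightarrow$(a), \eqref{e:Tstar} and \eqref{e:rate}. The implication (a)$\Rightarrow$(b) and the solutions with $T=T_*$ are the subject of section \ref{s:opt}.

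\medskip\noindent\underline{Step 1:} (Reduction to the Line)\medskip

The following lemma, proved in section \ref{s:char}, contains all that we use from the equations.

\begin{lem}\label{l:reduce}
Let a smooth solution on $[0,T)$ satisfy \eqref{e:data}, with $M(0)$ and $M(1)$ symmetric. There is a smooth invertible matrix $F_0(t)$, with $F_0(0)=I$, such that
\[
S(t):=\int_0^tF_0^{-1}F_0^{-T}\,dt',\qquad D(t,y):=\det F_0(t)\,\det\big(I+S(t)G(y)\big)
\]
and $D_j(t):=D(t,j)$, $j=0,1$, satisfy
\begin{itemize}
\item[(i)] $D>0$ and $\int_0^1D(t,y)^{-1}\,dy=1$,
\item[(ii)] $\nabla u(t,g(t),0)=\dot F_0F_0^{-1}$,
\item[(iii)] $\det\big(\nabla u(t,g(t),1)-\nabla u(t,g(t),0)\big)=\det E/(D_0D_1)$.
\end{itemize}
\end{lem}

Until the end of step 3 we assume that $d=1$ and $E\ne0$, or that $d=2$ and (W1) holds. By (iii), the left side of \eqref{e:rate} is
\[
\kappa(t):=\left(\frac{|\det E|}{D_0D_1}\right)^{1/d}.
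\]
For $t>0$ the matrix $S$ is positive definite and increasing, so $W:=S^{-1}$ is positive definite and decreasing. The symmetric matrix $I+S^{1/2}ES^{1/2}$ equals $I$ at $t=0$ and has determinant $D_1/D_0>0$. It therefore stays positive definite. Thus, for $t>0$,
\begin{align}\label{e:W}
W>0,\qquad W+E>0.
\end{align}

\medskip\noindent\underline{Step 2:} (An Inequality That Does Not Involve the Pressure)\medskip

Let $R:=I+SE$. If $d=2$ and $t>0$, then $R$ is similar to $I+S^{1/2}ES^{1/2}$. Since $E$ is indefinite, $R$ has eigenvalues $r_+>1>r_->0$, which are smooth in $t$. If $d=1$, let $r_+>r_-$ be the two numbers $1$ and $R$. In both cases
\begin{align}\label{e:r}
r_+r_-=\frac{D_1}{D_0},\qquad \det(I+ySE)=\big(1+y(r_+-1)\big)\big(1+y(r_--1)\big).
\end{align}
We claim that $\sigma:=\frac12\log(r_+/r_-)>0$ satisfies
\begin{align}\label{e:sigma}
\dot\sigma\ge\frac d2\,\kappa .
\end{align}

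For $d=1$ this holds with equality, because $\dot R/R=E/(D_0D_1)$ and $R-1$ has the sign of $E$.

For $d=2$, let $e_\pm$ be eigenvectors of $R$ for $r_\pm$. Since $ER$ is symmetric, $Ee_\pm$ are eigenvectors of $R^T$, and $e_+\cdot Ee_-=0$. Since $Ee_\pm=(r_\pm-1)We_\pm$, we may normalize $e_\pm\cdot Ee_\pm=\pm1$. It follows that $\det(e_+,e_-)^2=1/|\det E|$. Differentiating $Re_\pm=r_\pm e_\pm$ and taking the scalar product with $Ee_\pm$, we find
\[
\pm\dot r_\pm=Ee_\pm\cdot\dot SEe_\pm=|F_0^{-T}Ee_\pm|^2 .
\]
By Hadamard's inequality,
\[
-\dot r_+\dot r_-\ge\det\big(F_0^{-T}Ee_+,F_0^{-T}Ee_-\big)^2=\frac{|\det E|}{D_0^2}.
\]
Together with \eqref{e:r}, this gives
\[
\dot\sigma=\frac12\left(\frac{\dot r_+}{r_+}+\frac{-\dot r_-}{r_-}\right)
\ge\left(\frac{-\dot r_+\dot r_-}{r_+r_-}\right)^{1/2}\ge\kappa,
\]
as claimed.

\medskip\noindent\underline{Step 3:} (Closing the Estimate)\medskip

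Suppose that there are $t_0\in[0,T)$ and $c_0>0$ such that
\begin{align}\label{e:comp}
\det\big(W(t)+G(y)\big)\ge c_0\det\big(W(t)+yE\big)
\end{align}
for $t_0<t<T$ and $y\in[0,1]$. Multiplying by $D_0\det S$, we get $D\ge c_0D_0\det(I+ySE)$. Hence, by lemma \ref{l:reduce}(i) and \eqref{e:r},
\[
c_0\le\frac1{D_0}\int_0^1\frac{dy}{\det(I+ySE)}
=\frac{\log(r_+/r_-)}{D_0(r_+-r_-)}
=\frac1{\sqrt{D_0D_1}}\,\frac{\sigma}{\sinh\sigma}.
\]
With $\varphi(s):=(s/\sinh s)^{2/d}$ and $k_0:=c_0^{2/d}|\det E|^{1/d}$, this reads
\begin{align}\label{e:kappa}
\kappa\ge k_0/\varphi(\sigma).
\end{align}
Let $\Phi(\sigma):=\int_\sigma^\infty\varphi\,ds$. By \eqref{e:sigma} and \eqref{e:kappa},
\[
\frac{\mathrm d}{\mathrm dt}\Phi(\sigma)\le-\frac d2\,k_0 .
\]
The classical integrals
\[
\int_0^\infty\frac{s^2}{\sinh^2s}\,ds=\frac{\pi^2}6,\qquad\int_0^\infty\frac s{\sinh s}\,ds=\frac{\pi^2}4
\]
give $\frac2d\Phi(0)=\pi^2/(d+2)$. Also $\varphi'/\varphi\ge-2/d$, because $\coth s-1/s<1$, and so $\varphi\le\frac2d\Phi$. Therefore
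\begin{align}\label{e:final}
0<\varphi(\sigma(t))\le\frac{\pi^2}{d+2}-k_0(t-t_0),\qquad t_0<t<T.
\end{align}
In particular, \eqref{e:comp} implies $T<\infty$.

\medskip\noindent\underline{Step 4:} (Conclusion)\medskip

We use the identity
\begin{align}\label{e:det}
\det N=\det\frac{N+N^T}2+\frac{(N_{12}-N_{21})^2}4,\qquad N\in\RE^{2\times2}.
\end{align}
Under the hypotheses of theorem \ref{t:time}, \eqref{e:chord} and \eqref{e:W} give
\begin{align*}
e\cdot(W+G(y))e&\ge\lambda\,e\cdot(W+yE)e+(1-\lambda)\min\{e\cdot We,\ e\cdot(W+E)e\}\\
&\ge\lambda\,e\cdot(W+yE)e .
\end{align*}
The determinant is monotone on positive definite matrices. So, using \eqref{e:det} when $d=2$, we obtain \eqref{e:comp} with $t_0=0$ and $c_0=\lambda^d$. Then \eqref{e:final} becomes $0<\varphi(\sigma)\le k_0(T_*-t)$. This proves \eqref{e:Tstar} and, by \eqref{e:kappa}, also \eqref{e:rate}.

For (b)$\Rightarrow$(a) we need one more lemma, whose proof is in section \ref{s:tech}.

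\begin{lem}\label{l:comp}
Let $M$ be wall dominated.
\begin{itemize}
\item[(i)] If $d=2$, then for each $L>0$ there is $c_0>0$ such that
\[
\det(W+G(y))\ge c_0\det(W+yE)
\]
for all $y\in[0,1]$ and all symmetric $W$ with $0\le W\le LI$ and $W+E\ge0$.
\item[(ii)] If $d=1$, then $M(y)-\min M\ge c\,y(1-y)$.
\end{itemize}
\end{lem}

If $d=2$, fix $t_0\in(0,T)$. We have $W(t)\le W(t_0)$ for $t>t_0$. So \eqref{e:W} and lemma \ref{l:comp}(i) give \eqref{e:comp}, and $T<\infty$.

If $d=1$, the minimum of $M$ is attained at a wall. After the reflection $(y,v)\mapsto(1-y,-v)$ if necessary, it is attained at $y=0$. Lemmas \ref{l:reduce}(i) and \ref{l:comp}(ii) give
\[
F_0=h(S):=\int_0^1\frac{dy}{1+SG(y)}\le K\,\frac{\log(2+S)}{1+S}.
\]
Since $\dot S=h(S)^{-2}$, we obtain $T\le T_1:=\int_0^\infty h^2\,dS<\infty$. Moreover, $-h'(S)\ge cS^{-2}$ for $S\ge1$. So if $T=T_1$, then $u_x(t,g(t),0)=h'(S)/h(S)^3\to-\infty$ as $t\to T$, which is the singularity found in \cite{Won}.
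\end{proof}

\section{Characteristics and Moving Frames}\label{s:char}

In this section we prove lemma \ref{l:reduce}, and then extend the theorems to rotating fluids.

Let $(X,Y)(t,x_0,y_0)$ be the flow of $(u,v)$. By \eqref{e:wall} and the growth condition on $u$, it is defined and smooth for $0\le t<T$, and it preserves each wall. By \eqref{e:div} its Jacobian determinant is $1$. Equation \eqref{e:mom} says that
\begin{align}\label{e:newton}
\ddot X=-\nabla p(t,X).
\end{align}

\begin{proof}[Proof of lemma \ref{l:reduce}]
All particles of the line $x=\hat x$ solve \eqref{e:newton} with the same initial position and velocity. As observed in \cite{Won}, it follows that $X(t,\hat x,y_0)=g(t)$ for every $y_0$.

Let $F(t,y_0):=\nabla_{x_0}X(t,\hat x,y_0)$ and $F_j:=F(\cdot,j)$. Since $\partial_{y_0}X=0$ on the line, the Jacobian matrix of the flow is block triangular there, and
\[
\det F(t,y_0)\;\partial_{y_0}Y(t,\hat x,y_0)=1.
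\]
As $F(0,y_0)=I$, we conclude that $\det F>0$ and $\int_0^1(\det F)^{-1}dy_0=1$.

Differentiating \eqref{e:newton} in $x_0$, we obtain
\begin{align}\label{e:jacobi}
\ddot F=-P(t)F,\qquad F(0,y_0)=I,\qquad\dot F(0,y_0)=M(y_0).
\end{align}
Here $P(t):=\nabla^2p(t,g(t))$ is symmetric and independent of $y_0$. Consequently $U^T\dot V-\dot U^TV$ is constant for any two matrix solutions $U,V$ of $\ddot U=-PU$. Let $B$ be the solution with $B(0)=0$ and $\dot B(0)=I$. Since $M(0)$ and $M(1)$ are symmetric,
\begin{align}\label{e:wronski}
F_j^T\dot F_j=\dot F_j^TF_j,\qquad F_0^T\dot B-\dot F_0^TB=I,\qquad F_0^T\dot F_1-\dot F_0^TF_1=E.
\end{align}
The first identity says that $\dot F_jF_j^{-1}$ is symmetric. The second then gives
\[
\frac{\mathrm d}{\mathrm dt}(F_0^{-1}B)=F_0^{-1}F_0^{-T}\big(F_0^T\dot B-\dot F_0^TB\big)=F_0^{-1}F_0^{-T},
\]
so $B=F_0S$. By linearity of \eqref{e:jacobi}, $F=F_0+BG=F_0(I+SG)$. Thus $D=\det F$, and (i) follows.

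Because the walls are invariant, $\dot F_j=\nabla u(t,g(t),j)F_j$. This proves (ii). It also turns the third identity in \eqref{e:wronski} into
\[
F_0^T\big(\nabla u(t,g(t),1)-\nabla u(t,g(t),0)\big)F_1=E.
\]
Taking determinants proves (iii).
\end{proof}

Note that the matrix $R$ of step 2 is $F_0^{-1}F_1$, the quotient of the deformations at the two walls.

\begin{cor}[Rotation]\label{c:rot}
Let $d=2$, $f\in\RE$ and $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Theorems \ref{t:main} and \ref{t:time} remain true when the Coriolis term $fJu$ is added to the left side of \eqref{e:mom}, provided that the second condition in \eqref{e:data} is replaced by $\nabla u_0(\hat x,y)+\frac f2J=M(y)$.
\end{cor}

\begin{proof}
Set
\[
\tilde x:=e^{ftJ/2}x,\qquad\tilde u:=e^{ftJ/2}\Big(u+\frac f2Jx\Big),\qquad\tilde v:=v,\qquad\tilde p:=p+\frac{f^2}8|x|^2.
\]
This invertible change of variables turns $\ddot X+fJ\dot X=-\nabla p$ into \eqref{e:newton}. It preserves \eqref{e:div}, \eqref{e:wall}, the growth condition and the left side of \eqref{e:rate}. Finally, $\tilde u_0=u_0+\frac f2Jx$.
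\end{proof}

For instance, adding $\frac f2(\sin x_2,-\sin x_1)$ to \eqref{e:example} gives $T\le\pi^2/8$ for the equations with Coriolis parameter $f$. The device of cancelling $f$ by the initial vorticity comes from \cite{ILT}, where the cancellation is imposed on the whole line. Corollary \ref{c:rot} requires it only at the two ends.

\begin{rem}\label{r:bounded}
Only a neighborhood of the moving line enters the proof of lemma \ref{l:reduce}. So (b)$\Rightarrow$(a), \eqref{e:Tstar} and \eqref{e:rate} also hold for solutions that are smooth up to the boundary over a smooth bounded horizontal domain, with $\hat x$ in its interior and with the lateral condition $n\cdot\int_0^1u\,dy=0$ of \cite{KTVZ}. Indeed, $g$ is a trajectory of the field $\int_0^1u\,dy$. This field is tangent to the boundary, so $g$ stays in the interior.
\end{rem}

\section{Optimality of the Criterion and of the Lifespan}\label{s:opt}

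We now reverse the reduction and build solutions from increasing paths of matrices. For a symmetric matrix $C$, let $\mathcal U_C$ be the open set of symmetric matrices $S$ such that $\det\big(I+S(M(y)-C)\big)>0$ for all $y\in[0,1]$. On this set define
\[
\Omega(S):=\int_0^1\frac{dy}{\det\big(I+S(M(y)-C)\big)}.
\]

\begin{defn}
An \emph{increasing path} is a continuous, piecewise smooth map $S:[0,\tau_*)\to\mathcal U_C$, with finitely many corners on each compact interval, such that $S(0)=0$ and all one-sided derivatives $S'$ are positive definite. Its \emph{duration} is
\[
\int_0^{\tau_*}\big(\Omega(S)^2\det S'\big)^{1/d}\,d\tau .
\]
\end{defn}

The duration does not depend on the parametrization.

\begin{prop}\label{p:path}
\textup{(i)} Suppose that a smooth increasing path in $\mathcal U_C$ has $S'(0)=I$, $S''(0)=-2C$ and duration $T\in(0,\infty]$. Then there is a smooth solution on $[0,T)$ with $u_0=\hat u+M(y)(x-\hat x)$.

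\textup{(ii)} If, for some $C$, there is any increasing path of infinite duration, then there is a smooth solution on $[0,\infty)$ with this datum.
\end{prop}

\begin{proof}
(i) Reparametrize the path by $t$, where $dt/d\tau=(\Omega^2\det S')^{1/d}$. At $\tau=0$ the derivative of $\Omega(S(\tau))$ is $-\int_0^1\tr(M-C)\,dy=\tr C$, and that of $\det S'$ is $-2\tr C$. So $t=\tau+O(\tau^3)$, and
\[
\dot S(0)=I,\qquad\ddot S(0)=-2C,\qquad\det\dot S=\Omega(S)^{-2}.
\]
Put $H:=\dot S^{-1}$, and let $A$ solve the linear equation $\dot A=\frac12AH^{-1}\dot H$ with $A(0)=I$. Both $A^TA$ and $H$ solve
\[
\dot Z=\tfrac12\big(\dot HH^{-1}Z+ZH^{-1}\dot H\big),\qquad Z(0)=I.
\]
Hence
\[
A^TA=H,\qquad A^T\dot A=\tfrac12\dot H,\qquad\det A=\Omega(S),\qquad\dot A(0)=C.
\]
In particular, $A^T\dot A$ and $A^T\ddot A=\frac12\ddot H-\dot A^T\dot A$ are symmetric. So are $\dot AA^{-1}$ and $P:=-\ddot AA^{-1}$. For $B:=AS$ we have $\dot B=\dot AS+A^{-T}$, and
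\[
\ddot B=\ddot AS+\big(\dot AA^{-1}-A^{-T}\dot A^T\big)A^{-T}=-PB .
\]
Therefore $F(t,y_0):=A\big(I+S(M(y_0)-C)\big)$ solves \eqref{e:jacobi}. It also satisfies $\det F>0$ and $\int_0^1(\det F)^{-1}dy_0=1$.

With $g(t):=\hat x+t\hat u$, define
\[
X:=g(t)+F(t,y_0)(x_0-\hat x),\qquad Y:=\int_0^{y_0}\frac{dy}{\det F(t,y)}.
\]
These maps are volume preserving diffeomorphisms of the layer that preserve each wall. They satisfy \eqref{e:newton} with $p:=\frac12(x-g)\cdot P(x-g)$. Their velocity field is affine in $x$ and is the required solution.

(ii) The set $\mathcal U_C$ contains a ball centered at $0$. Choose $\tau_1>0$ with $S(\tau_1)$ in this ball. Replace the path before $\tau_1$ by the arc $\tau I-\tau^2C$, $0\le\tau\le\tau_0$, followed by the straight segment to $S(\tau_1)$. Since $S(\tau_1)>0$, the new path is increasing if $\tau_0$ is small.

Near each corner, replace $S$ by $\chi S_\varepsilon+(1-\chi)S$, where $S_\varepsilon$ is a mollification and $\chi$ is a cutoff equal to $1$ near that corner. We take the cutoffs with disjoint supports. The new derivative is $\chi S'_\varepsilon+(1-\chi)S'+\chi'(S_\varepsilon-S)$. It is positive definite for small $\varepsilon$, and converges boundedly almost everywhere to $S'$. So we can remove the $n$-th corner, stay in $\mathcal U_C$, and lose at most $2^{-n}$ of the duration. Now apply (i).
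\end{proof}

\begin{proof}[Proof that $T_*$ is attained]
Take $M=2y-1$ if $d=1$, and $M=(2y-1)\diag(1,-1)$ if $d=2$. Then \eqref{e:chord} holds with $\lambda=1$, and $|\det E|^{1/d}=2$. Take $C=0$ and $S=\tau I$ for $0\le\tau<1$. In both cases $\Omega=\tau^{-1}\artanh\tau$. The duration $\int_0^1\Omega^{2/d}d\tau$ equals $\pi^2/6$ if $d=1$ and $\pi^2/8$ if $d=2$. These are the values of $T_*$, and proposition \ref{p:path}(i) applies.
\end{proof}

These two flows belong to the classical stagnation-point families of \cite{CISY,Stu}. Both satisfy $\int_0^1u\,dy=0$ when $\hat x=\hat u=0$. Indeed, $\int_0^1\nabla u\,dy$ is diagonal and trace-free, and for $d=2$ its two diagonal entries agree by the reflection $y\mapsto1-y$. So \eqref{e:Tstar} is also sharp in the bounded domains of remark \ref{r:bounded}.

We turn to the necessity of (b). Put $\mu(e):=\min_ym_e(y)$. We call a symmetric matrix $Q$ a \emph{lower bound} if $e\cdot Qe\le\mu(e)$ for all $e$. In that case $N(y):=M(y)-Q$ satisfies $N+N^T\ge0$, and therefore
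\begin{align}\label{e:ker}
N(y)e=0\quad\Longrightarrow\quad N(y)^Te=0.
\end{align}

\begin{lem}\label{l:contact}
Assume \textup{(a)} of theorem \ref{t:main}. Let $Q$ be a lower bound, $N:=M-Q$, and $|e|=1$.
\begin{itemize}
\item[(i)] If $N(y_*)e=0$, then $m_e'(y_*)\ne0$.
\item[(ii)] $\dim\ker N(y_*)\le1$ for every $y_*\in[0,1]$.
\item[(iii)] If $e\cdot Qe=\mu(e)$, then $N(y)e=0$ for some $y\in[0,1]$.
\end{itemize}
\end{lem}

The proof is in section \ref{s:tech}.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} in theorem \ref{t:main}]
If $d=1$, apply lemma \ref{l:contact}(i) with $Q=\min M$. From now on let $d\ge2$.

Call a unit vector $e$ a contact direction if $e\cdot Qe=\mu(e)$ for some lower bound $Q$. Contact directions are dense in the unit sphere. To see this, fix a unit vector $e_0$ and $\Lambda>0$. Let $\nu$ be the minimum of $\mu(e)+\Lambda(1-(e\cdot e_0)^2)$ on the sphere, attained at a point $e_\Lambda$ with $e_\Lambda\cdot e_0\ge0$. Then $\nu I-\Lambda(I-e_0e_0^T)$ is a lower bound with contact at $e_\Lambda$, and $e_\Lambda\to e_0$ as $\Lambda\to\infty$.

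For a contact direction $e$, lemma \ref{l:contact}(iii) and \eqref{e:ker} give a point $y$ with $M(y)e=M(y)^Te=Qe$. This point minimizes $m_e$, and $m_e'(y)\ne0$ by lemma \ref{l:contact}(i). So $y\in\{0,1\}$. By density, the two closed sets
\[
\Sigma_j:=\{e:\ |e|=1,\ m_e(j)=\mu(e),\ M(j)e=M(j)^Te\},\qquad j=0,1,
\]
cover the sphere. In particular, (W2) holds.

Suppose that $M(1)$ is not symmetric. Then $\Sigma_1$ lies in a proper subspace, so $\Sigma_0$ is dense and hence is the whole sphere. Thus $M(0)$ is symmetric and is a lower bound. For $Q=M(0)$ we have $N(0)=0$, which contradicts lemma \ref{l:contact}(ii). So $M(1)$ is symmetric, and likewise $M(0)$.

Write $E=E_+-E_-$, where $E_\pm\ge0$ are the positive and negative parts of $E$. By (W2), $Q:=M(0)-E_-=M(1)-E_+$ is a lower bound. It has $N(0)=E_-$ and $N(1)=E_+$, so lemma \ref{l:contact}(ii) gives $\rank E_\pm\ge d-1$. But $\rank E_++\rank E_-\le d$. Hence $d=2$ and both ranks equal $1$. This proves (W1).

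Finally, let $e$ and $y$ be as in (W3), with $|e|=1$. Suppose that $e\cdot Ee>0$; in the other case we exchange the walls. Let $e^\perp$ be a unit vector orthogonal to $e$. For large $\Lambda$ we have $E+\Lambda e^\perp(e^\perp)^T>0$, so $Q:=M(0)-\Lambda e^\perp(e^\perp)^T$ is a lower bound by (W2). The matrix $N(y)$ is symmetric and nonnegative, and $e\cdot N(y)e=0$. Thus $N(y)e=0$, and lemma \ref{l:contact}(i) gives $m_e'(y)\ne0$.
\end{proof}

\begin{rem}
Planar data, regarded as data for $d=2$, have $\det E=0$. So \eqref{e:wong} alone does not force blowup in three dimensions in our class of solutions: a suitable pressure depending on $x_2$ prevents it.
\end{rem}

\section{Proofs of Technical Lemmas \ref{l:comp} and \ref{l:contact}}\label{s:tech}

\begin{proof}[Proof of lemma \ref{l:comp}]
We begin with an elementary fact. Let $\mathcal K$ be a compact metric space. Let $\phi\ge0$ and $\phi_y$ be continuous on $\mathcal K\times[0,1]$, and suppose that $\phi_y\ne0$ at every zero of $\phi$. Then
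\begin{align}\label{e:hopf}
\phi\ge c\,y(1-y).
\end{align}
Otherwise $\phi(w_n,y_n)/(y_n(1-y_n))\to0$ along a convergent sequence with $0<y_n<1$. Its limit $(w,y)$ is a zero of $\phi$, hence a minimum point with $\phi_y\ne0$. So it lies on a wall, say $y=0$, and $\phi_y(w,0)>0$. But then
\[
\frac{\phi(w_n,y_n)}{y_n}\ge\frac{\phi(w_n,y_n)-\phi(w_n,0)}{y_n}\to\phi_y(w,0)>0,
\]
a contradiction. Part (ii) is \eqref{e:hopf} for $\phi=M-\min M$.

For (i), let $\mathcal K$ be the set of matrices $W$ in the statement, and let $\phi(W,y):=\det(W+G(y))$. By (W2),
\begin{align}\label{e:pos}
e\cdot(W+G(y))e\ge\min\{e\cdot We,\ e\cdot(W+E)e\}\ge0.
\end{align}
So both terms in \eqref{e:det} are nonnegative for $N=W+G(y)$, and $\phi\ge0$.

Suppose that $\phi(W,y)=0$. Then $M(y)$ is symmetric, and $(W+G(y))e=0$ for a unit vector $e$. Equality holds throughout \eqref{e:pos}, and hence in (W2). If $e\cdot Ee=0$, then $e\cdot We=e\cdot(W+E)e=0$. As both matrices are nonnegative, this gives $We=(W+E)e=0$, contrary to $\det E<0$. So (W3) applies, and $m_e'(y)\ne0$.

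Since $y$ minimizes $m_e$, it follows that $y\in\{0,1\}$. Thus $W+G(y)$ is $W$ or $W+E$. Neither is zero, because both are nonnegative and $E$ is indefinite. The adjugate of $W+G(y)$ is therefore $\alpha ee^T$ with $\alpha=\tr(W+G(y))>0$, and
\[
\phi_y(W,y)=\alpha\,m_e'(y)\ne0.
\]
So \eqref{e:hopf} holds.

The function $\det(W+yE)-\phi(W,y)$ vanishes at $y=0$ and $y=1$, and its $y$-derivative is bounded on $\mathcal K\times[0,1]$. Hence
\[
\det(W+yE)\le\phi+Ky(1-y)\le(1+K/c)\,\phi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of lemma \ref{l:contact}]
We show that the failure of any one of the assertions produces an increasing path of infinite duration. By proposition \ref{p:path}(ii), this contradicts (a).

Let $\Pi$ be the orthogonal projection onto a subspace $V$ of dimension $k$, chosen below. We work in an orthonormal basis whose first $k$ vectors span $V$, and take
\[
C:=Q+\Pi,\qquad S:=r\Pi+s(I-\Pi),\qquad\Delta(r,s,y):=\det\big(I+S(N(y)-\Pi)\big).
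\]
Then $\Omega=\int_0^1\Delta^{-1}dy$ and $\det S'=(r')^k(s')^{d-k}$. For $0<r<1$ and $s>0$,
\[
I+S(N-\Pi)=S\Big(N+\frac{1-r}r\,\Pi+\frac1s(I-\Pi)\Big).
\]
The last factor has positive definite symmetric part, so $\Delta>0$.

\medskip\noindent\emph{Parts \textup{(i)} and \textup{(ii)}.}
Put $\eta:=1-r$ and $\delta:=|y-y_*|$, and let $0<r,s<1$.

If (i) fails, take $V=\RE e$. The $(1,1)$ entry of $I+S(N-\Pi)$ is $\eta+O(\delta^2)$. By \eqref{e:ker}, the other entries of its first row and first column are $O(\delta)$. So $\Delta\le K(\eta+\delta^2)$, and $\Omega\ge c\eta^{-1/2}$.

If (ii) fails, take a two-dimensional subspace $V\subset\ker N(y_*)$. The first two columns are $O(\eta+\delta)$. So $\Delta\le K(\eta+\delta)^2$, and $\Omega\ge c\eta^{-1}$.

In both cases $\Omega^2\ge c\eta^{-k}$. Consider the increasing path
\[
r=1-\exp(-\tau),\qquad s=1-(1+\tau)^{-1/d},\qquad0\le\tau<\infty .
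\]
It has $r'=\eta$ and $0<s'\le1$. Therefore
\[
\big(\Omega^2\det S'\big)^{1/d}\ge c\,(s')^{(d-1)/d}\ge c\,(1+\tau)^{-1+1/d^2},
\]
and the duration is infinite.

\medskip\noindent\emph{Part \textup{(iii)}.}
Suppose that $e\cdot Qe=\mu(e)$, but $N(y)e\ne0$ for all $y$. Then $d\ge2$. Take $V=\RE e$ and write
\[
N=\begin{pmatrix}N_{11}&a^T\\ b&\hat N\end{pmatrix},\qquad
z:=-(I+s\hat N)^{-1}b,\qquad q(s,y):=N_{11}+s\,a\cdot z .
\]
The symmetric part of $I+s\hat N$ is positive definite. So $q$ is smooth on $[0,1]^2$, and $\det(I+s\hat N)$ is positive and bounded there. The Schur complement formula gives
\begin{align}\label{e:schur}
\Delta=\det(I+s\hat N)\,(1-r+rq).
\end{align}
The vector $\xi:=(1,sz)$ satisfies $N\xi=(q,-z)$, so
\[
q-s|z|^2=\xi\cdot N\xi\ge0.
\]
If $q=0$ and $s>0$, then $z=0$ and $N(y)e=0$, which we have excluded. Hence $\beta(s):=\min_yq(s,y)$ is positive for $s>0$, while $\beta(0)=0$.

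The function $\beta$ is Lipschitz. So there is a small $s_*>0$ such that $\beta\le\frac12$ on $[0,s_*]$ and $\beta'(s_*)$ exists and is positive. For large $K$, the function $\beta(s)-Ks^2$ is a minimum of concave functions, and so is concave. Thus $\beta'(s)\ge\beta'(s_*)-2K(s_*-s)$ for almost every $s<s_*$. It follows that $\rho:=1/(1-\beta)$ takes values in $[1,2]$ on $[0,s_*]$, and that
\begin{align}\label{e:rho}
\gamma\le\rho'\le1/\gamma\qquad\text{almost everywhere on }[s_*-\varepsilon,s_*]
\end{align}
for some $\gamma>0$ and $\varepsilon\in(0,s_*)$.

Let $y_s$ be a minimum point of $q(s,\cdot)$. We have $1-r+rq=1-r/\rho+r(q-\beta)$. So, for $0\le s\le s_*$ and $0\le r<\rho(s)$, formula \eqref{e:schur} gives
\begin{align}\label{e:log}
0<\Delta\le K\big(\rho(s)-r+|y-y_s|\big),\qquad\Omega\ge c\log\frac1{2(\rho(s)-r)}.
\end{align}

We now follow the graph of $\rho$ closely from below. Put
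\[
h_n:=\frac1{n(\log n)^{1+2/d}},\qquad s_n:=s_*-\sum_{i\ge n}h_i,
\]
and take $n_0$ large, in particular so that $s_{n_0-1}>s_*-\varepsilon$. In the $(r,s)$-plane, consider the polygonal path through $(0,0)$, then $(\frac12,s_{n_0-1})$, and then the points
\[
V_n:=(\rho(s_{n-1}),s_n),\qquad n\ge n_0 .
\]
Both coordinates increase strictly along each segment. On the first segment $r\le\frac12<\rho(s)$. On the segment ending at $V_n$ we have $r\le\rho(s_{n-1})\le\rho(s)$, and the two inequalities are never both equalities. So $r<\rho(s)$ throughout, and we obtain an increasing path in $\mathcal U_C$.

On the segment from $V_n$ to $V_{n+1}$, \eqref{e:rho} gives $\rho(s)-r\le2h_{n-1}/\gamma$. Hence $\Omega\ge c\log n$ there, by \eqref{e:log}. Along this segment $r$ increases by at least $\gamma h_n$, and $s$ increases by $h_n$. Its duration is therefore at least
\[
c\,(\log n)^{2/d}h_n=\frac c{n\log n}.
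\]
The sum over $n$ diverges, which finishes the proof.
\end{proof}

\end{document}
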